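\documentclass[a4paper,12pt]{article}

\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathtools}
\usepackage{amsthm,amssymb}
\usepackage{enumitem}
\usepackage[compact,small]{titlesec}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\rTT}{\mathbb{T}_+}
\newcommand{\uV}{\mathrm{V}}
\newcommand{\id}{\mathfrak{i}}
\newcommand{\vd}{\,\mathrm{d}}
\newcommand{\eqdef}{\mathrel{:=}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\normsup}[1]{\lVert #1\rVert_{\infty}}
\newcommand{\normlip}[1]{\lVert #1\rVert_{\mathrm{Lip}}}

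\begin{document}

\title{The non-linear sewing lemma for stable almost flows: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A theorem of A.~Brault and A.~Lejay states that the iterated products of a
stable almost flow stay close to it in the Lipschitz semi-norm, uniformly in
the partition. We give a short and self-contained proof. Earlier arguments cut
a time interval in two, and for this reason they need Lipschitz constants close
to~$1$. We cut it into a large but bounded number of blocks. A single induction
then yields the uniform and the Lipschitz estimates together, without the Davie
lemma and for any time horizon. Existence and uniqueness of the limiting flow
follow.
\end{abstract}

\section{Introduction}

In a \emph{rough differential equation}
\begin{equation*}
    y_t=a+\int_0^t f(y_r)\vd x_r,
\end{equation*}
the driving path $x$ is too irregular for the integral to have its classical
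meaning~\cite{lyons,friz}. One way to solve it is to start from explicit
approximations $\phi_{t,s}$ of the map which carries $y_s$ to $y_t$, and to
compose them along a partition~$\pi$:
\begin{equation*}
    \phi^\pi_{t,s}=\phi_{t,t_k}\circ\dotsb\circ\phi_{t_2,t_1}\circ\phi_{t_1,s}.
\end{equation*}
The family $\phi$ is called an \emph{almost flow} when, roughly speaking,
$\phi_{t,s}\circ\phi_{s,r}$ and $\phi_{t,r}$ differ by a remainder
$\varpi(\omega_{r,t})$ which is super-linear in the size $\omega_{r,t}$ of
$[r,t]$. A \emph{non-linear sewing lemma} produces a true flow from an almost
flow, in analogy with the additive and multiplicative sewing
lemmas~\cite{feyel}.

The difficult point is to bound the Lipschitz constant of $\phi^\pi_{t,s}$
independently of~$\pi$. Once this bound is known, convergence is routine, and
some sewing lemmas take it as a hypothesis~\cite{curry}. A.~Brault and A.~Lejay
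introduced \emph{stable almost flows} in order to obtain it from conditions on
$\phi$ alone. Their main result \cite[Theorem~2]{brault2} is that such an
almost flow satisfies
\begin{equation}
    \label{eq:intro}
    \normlip{\phi^\pi_{t,s}-\phi_{t,s}}\leq L\varpi(\omega_{s,t})
\end{equation}
with a constant $L$ which does not depend on $\pi$. The goal of this article is
to give a simpler proof of~\eqref{eq:intro}.

The earlier proofs that we know of all rely on bisection, as does the work of
A.M.~Davie~\cite[Lemma~2.4]{davie}. In \cite{brault2}, the uniform estimate is
imported from~\cite{brault1}, where it is proved by a first induction. A second
induction, the \emph{Davie lemma}, gives~\eqref{eq:intro} with a constant that
involves the unknown Lipschitz norms. These norms are then absorbed, and the
times outside $\pi$ are treated last. The stability estimates of~\cite{brault3}
also go through the Davie lemma. For $\mathcal{C}^1$-approximate flows,
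I.~Bailleul~\cite{bailleul} uses one induction for the maps and another one for
their derivatives, on partitions whose neighbouring steps are comparable.
H.~Kern and T.~Lyons~\cite{kern} carry both estimates in the same induction, in
a local, finite dimensional setting with dyadic partitions. Bisection gains
only a fixed factor $\varkappa<1$. In each of these works, the loss due to
composition must therefore be kept below $1/\varkappa$, which is done by taking
the time interval short.

Our idea is to gain so much at each step that the size of the loss no longer
matters. We cut $[s,t]$ into at most $2N$ blocks, each of which is a single
step of~$\pi$ or has size at most $\omega_{s,t}/N$. If the error on each block
is at most $\epsilon=\varpi(\omega_{s,t})$, a telescoping sum bounds the error
on $[s,t]$ by $K\epsilon$, where $K$ is \emph{linear} in~$N$. In turn, this
bound applied to a block gives $K\varpi(\omega_{s,t}/N)$, which is at most
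$\epsilon$ for $N$ large because $\varpi$ is \emph{super-linear}. These two
observations form the whole induction. It runs in a single norm, and it needs
no preliminary uniform estimate, no absorption argument and no separate
treatment of the times outside~$\pi$. It also gives~\eqref{eq:intro} for every
time horizon, whereas the proof in~\cite{brault2} requires a small one.

The ingredients are classical. The induction on the number of points is
Davie's, and Lemma~\ref{lem:block} is essentially the composition estimate for
which the $4$-points control was designed in~\cite{brault2}. The counting
argument in Lemma~\ref{lem:blocks} goes back to L.C.~Young~\cite{young}. The
telescoping sum is a variant of ``Lady Windermere's fan'' from numerical
analysis~\cite{hairer}. Choosing a large ratio between scales to beat a
constant is familiar from Campanato's iteration in elliptic
regularity~\cite[Chapter~III]{giaquinta}. Our contribution is to combine them
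in this way.

\medskip
\noindent\textbf{Outline.} Section~\ref{sec:notations} fixes the notations. In
Section~\ref{sec:stable}, we recall what a stable almost flow is and prove the
main theorem. In Section~\ref{sec:flow}, we deduce the convergence to a unique
Lipschitz flow. The constant is discussed in Section~\ref{sec:constant}. No
result from the literature is used in the proofs.

\section{Notations}
\label{sec:notations}

\subsection{Controls and remainders}

For a time horizon $T>0$, we set $\TT\eqdef[0,T]$. The sets of pairs $s\leq t$
and of triples $r\leq s\leq t$ in $\TT$ are denoted by $\rTT^2$ and $\rTT^3$.

A \emph{control} is a function $\omega:\rTT^2\to\RR_+$ such that
$\omega_{r,s}+\omega_{s,t}\leq\omega_{r,t}$ on $\rTT^3$, and such that
$\omega_{s,t}\to0$ uniformly as $t-s\to0$. In particular,
$\omega_{u,v}\leq\omega_{s,t}$ when $[u,v]\subset[s,t]$.

A \emph{remainder} is a continuous, increasing function
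$\varpi:[0,\omega_{0,T}]\to\RR_+$ such that
$2\varpi(\tau/2)\leq\varkappa\varpi(\tau)$ for all $\tau$, for some
$\varkappa\in(0,1)$. Hence $\varpi(0)=0$ and
\begin{equation}
    \label{eq:remainder}
    2^m\varpi(2^{-m}\tau)\leq\varkappa^m\varpi(\tau)
    \quad\text{for any integer }m\geq0.
\end{equation}

We fix a control $\omega$, a remainder $\varpi$, and a non-negative,
non-decreasing function $T\mapsto\delta_T$ which tends to $0$ with $T$.

\subsection{Function spaces}

Let $(\uV,\abs{\cdot})$ be a Banach space with identity map $\id$.

\begin{notation}[Norms]
For $f:\uV\to\uV$, we write $\normsup{f}$ for its uniform norm, $\normlip{f}$
for its Lipschitz semi-norm, and
\begin{equation*}
    \norm{f}\eqdef\normsup{f}\vee\normlip{f}\in[0,+\infty].
\end{equation*}
If $g$ is $Q$-Lipschitz with $Q\geq1$, then $\norm{f\circ g}\leq Q\norm{f}$.
\end{notation}

\begin{notation}[Iterated products]
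Let $\phi=\{\phi_{t,s}\}_{(s,t)\in\rTT^2}$ be a family of maps from $\uV$ to
$\uV$ with $\phi_{t,t}=\id$, and let $\pi$ be a partition of $\TT$ with mesh
$\abs{\pi}$. The points $t_1<\dots<t_k$ of $\pi$ lying strictly between $s$ and
$t$ are the \emph{inner points} of $[s,t]$. We set
\begin{equation*}
    \phi^\pi_{t,s}\eqdef\phi_{t,t_k}\circ\dotsb\circ\phi_{t_2,t_1}\circ\phi_{t_1,s},
\end{equation*}
with $\phi^\pi_{t,s}\eqdef\phi_{t,s}$ if there is no inner point. Thus,
\begin{equation}
    \label{eq:split}
    \phi^\pi_{t,r}=\phi^\pi_{t,s}\circ\phi^\pi_{s,r}
    \quad\text{for }(r,s,t)\in\rTT^3\text{ with }s\in\pi\cup\{r,t\}.
\end{equation}
We also write $\phi_{t,s,r}\eqdef\phi_{t,s}\circ\phi_{s,r}-\phi_{t,r}$.
\end{notation}

\section{Stable almost flows}
\label{sec:stable}

\subsection{Definition of a stable almost flow}

The following three definitions come from~\cite{brault1,brault2}.

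\begin{definition}[The $4$-points control]
A map $f:\uV\to\uV$ satisfies a \emph{$4$-points control}, with a continuous,
non-decreasing function $\widehat{f}:\RR_+\to\RR_+$ and a constant
$f^\dagger\geq0$, if for all $a,b,c,d\in\uV$,
\begin{multline}
    \label{eq:4points}
    \abs{f(a)-f(b)-f(c)+f(d)}\\
    \leq\widehat{f}\bigl(\abs{a-b}\vee\abs{c-d}\bigr)\,
    \bigl(\abs{a-c}\vee\abs{b-d}\bigr)+f^\dagger\abs{a-b-c+d}.
\end{multline}
\end{definition}

\begin{definition}[Stable almost flow]
\label{def:stable}
A family $\phi$ is a \emph{stable almost flow} if there are constants
$M,C\geq0$ and a function $\phi^\circledast:\RR_+\to\RR_+$ such that the
following conditions hold for all $(r,s,t)\in\rTT^3$.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
    \item\label{it:size} $\phi_{t,t}=\id$, $\normsup{\phi_{t,s}-\id}\leq\delta_T$
	and $\normlip{\phi_{t,s}}\leq1+\delta_T$.
    \item\label{it:defect} $\normsup{\phi_{t,s,r}}\leq M\varpi(\omega_{r,t})$ and
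	$\normlip{\phi_{t,s,r}}\leq C\varpi(\omega_{r,t})$.
    \item\label{it:4points} $\phi_{t,s}$ satisfies a $4$-points control with
	$\phi^\dagger_{t,s}\leq1+\delta_T$. Besides,
	$\widehat{\phi}_{v,u}\leq\widehat{\phi}_{t,s}$ for $[u,v]\subset[s,t]$, and
	\begin{equation*}
	    \widehat{\phi}_{t,s}\bigl(\alpha\varpi(\omega_{s,t})\bigr)
	    \leq\phi^\circledast(\alpha)\varpi(\omega_{s,t})
	    \quad\text{for }\alpha\geq0.
	\end{equation*}
\end{enumerate}
The same conditions are understood to hold on any shorter horizon $T'$, with
$\delta_{T'}$ in place of $\delta_T$.
\end{definition}

\begin{remark}
General almost flows are allowed an additional term
$\eta(\omega_{s,t})\abs{a-b}^\gamma$ in their modulus of continuity. For stable
ones, $\gamma=1$ and this term is at most $\delta_T\abs{a-b}$. As
in~\cite{brault2}, we include it in $\delta_T$.
\end{remark}

\begin{definition}[Condition UL]
The family $\phi$ satisfies the \emph{uniform Lipschitz} (UL) condition if
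$\normlip{\phi^\pi_{t,s}}\leq1+\delta_T$ for every partition $\pi$ and every
$(s,t)\in\rTT^2$.
\end{definition}

\subsection{Non-linear sewing lemma for stable almost flows}

We fix a stable almost flow $\phi$ and a partition $\pi$, and we set
\begin{equation*}
    Q\eqdef2+\delta_T
    \quad\text{and}\quad
    D\eqdef Q\phi^\circledast(1)+Q+(M\vee C).
\end{equation*}
By~\ref{it:size}, any map $g$ with $\norm{g-\phi_{v,u}}\leq1$ is $Q$-Lipschitz.

The first lemma gives the cost of one block. It is the only place where the
$4$-points control is used.

\begin{lemma}
\label{lem:block}
Let $s\leq u\leq v\leq t$ be such that
$\epsilon\eqdef\varpi(\omega_{s,t})\leq1$. If
$\norm{g-\phi_{v,u}}\leq\epsilon$, then
$\norm{\phi_{t,v}\circ g-\phi_{t,u}}\leq D\epsilon$.
\end{lemma}

\begin{proof}
We have $\phi_{t,v}\circ g-\phi_{t,u}=h+\phi_{t,v,u}$ with
$h\eqdef\phi_{t,v}\circ g-\phi_{t,v}\circ\phi_{v,u}$. By~\ref{it:defect},
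$\norm{\phi_{t,v,u}}\leq(M\vee C)\epsilon$, and by~\ref{it:size},
$\normsup{h}\leq Q\epsilon$. For $x,y\in\uV$, we apply~\eqref{eq:4points} to
$\phi_{t,v}$ at the points $g(x)$, $\phi_{v,u}(x)$, $g(y)$, $\phi_{v,u}(y)$.
Since $g$ and $\phi_{v,u}$ are $Q$-Lipschitz,
\begin{equation*}
    \abs{h(x)-h(y)}\leq\widehat{\phi}_{t,v}(\epsilon)\,Q\abs{x-y}+Q\epsilon\abs{x-y}.
\end{equation*}
Finally, $\widehat{\phi}_{t,v}(\epsilon)\leq\widehat{\phi}_{t,s}(\epsilon)
\leq\phi^\circledast(1)\epsilon$ by~\ref{it:4points}.
\end{proof}

The second lemma provides the blocks.

\begin{lemma}
\label{lem:blocks}
Let $s<t$ and let $N\geq1$ be an integer. There exist $s=u_0<\dots<u_n=t$ with
$n<2N$ and $u_1,\dotsc,u_{n-1}\in\pi$, such that each block $[u_i,u_{i+1}]$ has
no inner point or satisfies $\omega_{u_i,u_{i+1}}\leq\omega_{s,t}/N$.
\end{lemma}

\begin{proof}
If we drop the bound on $n$, such sequences exist: take all the inner points of
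$[s,t]$. Choose a shortest one. Then $\omega_{u_{i-1},u_{i+1}}>\omega_{s,t}/N$
for $0<i<n$, since otherwise $u_i$ could be removed. If $n\geq2N$, summing over
$i=1,3,\dotsc,2N-1$ contradicts the super-additivity of $\omega$.
\end{proof}

We may now prove \cite[Theorem~2]{brault2}, together with the uniform estimate.

\begin{theorem}
\label{thm:main}
Let $\phi$ be a stable almost flow on an arbitrary horizon $T$. There exists a
constant $L$, depending only on $\delta_T$, $\phi^\circledast(1)$, $M$, $C$,
$\varkappa$ and $\varpi(\omega_{0,T})$, such that for any partition $\pi$ and
any $(s,t)\in\rTT^2$,
\begin{equation}
    \label{eq:main}
    \normsup{\phi^\pi_{t,s}-\phi_{t,s}}\vee\normlip{\phi^\pi_{t,s}-\phi_{t,s}}
    \leq L\varpi(\omega_{s,t}).
\end{equation}
In particular, $\phi$ satisfies the condition UL once $\delta_T$ is replaced by
$\delta_T+L\varpi(\omega_{0,T})$.
\end{theorem}

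\begin{proof}
Write $R_{t,s}\eqdef\phi^\pi_{t,s}-\phi_{t,s}$. Choose $m\geq1$ with
$2QD\varkappa^m\leq1$, and set $N\eqdef2^m$ and $K\eqdef2NQD$.
By~\eqref{eq:remainder},
\begin{equation}
    \label{eq:gain}
    K\varpi(\tau/N)\leq\varpi(\tau)\quad\text{for all }\tau.
\end{equation}

\emph{Short intervals.} We prove, by induction on the number of inner points of
$[s,t]$, that
\begin{equation}
    \label{eq:claim}
    \norm{R_{t,s}}\leq K\varpi(\omega_{s,t})
    \quad\text{whenever }K\varpi(\omega_{s,t})\leq1.
\end{equation}
If there is no inner point, then $R_{t,s}=0$. The same is true if
$\omega_{s,t}=0$, since the maps $\phi_{v,u}$ then compose exactly on $[s,t]$
by~\ref{it:defect}. Otherwise, set $\epsilon\eqdef\varpi(\omega_{s,t})\leq1/K$
and take the blocks of Lemma~\ref{lem:blocks}. The interval $[s,t]$ is not
itself an admissible block, so that $n\geq2$. The induction hypothesis thus
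applies to $[u_i,u_{i+1}]$ and to $[s,u_i]$ for $0\leq i<n$. With
\eqref{eq:gain}, it gives
\begin{equation*}
    \norm{R_{u_{i+1},u_i}}\leq K\varpi(\omega_{s,t}/N)\leq\epsilon
    \quad\text{and}\quad
    \norm{R_{u_i,s}}\leq1,
\end{equation*}
the first error being zero on a block without inner point. By~\eqref{eq:split},
the increments of $i\mapsto\phi_{t,u_i}\circ\phi^\pi_{u_i,s}$ add up to
\begin{equation*}
    R_{t,s}=\sum_{i=0}^{n-1}
    \bigl(\phi_{t,u_{i+1}}\circ\phi^\pi_{u_{i+1},u_i}-\phi_{t,u_i}\bigr)\circ\phi^\pi_{u_i,s}.
\end{equation*}
Each bracket has norm at most $D\epsilon$ by Lemma~\ref{lem:block}, and each
$\phi^\pi_{u_i,s}$ is $Q$-Lipschitz. Hence
$\norm{R_{t,s}}\leq2NQD\epsilon=K\epsilon$, which proves~\eqref{eq:claim}.

\emph{Long intervals.} Assume that $K\varpi(\omega_{s,t})>1$. Let $\ell\geq0$
be the least integer with $2^\ell\geq K\varpi(\omega_{0,T})$, and apply
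Lemma~\ref{lem:blocks} with $2^\ell$ in place of $N$. By~\eqref{eq:remainder},
$K\varpi(2^{-\ell}\omega_{s,t})\leq1$, so that \eqref{eq:claim} gives
$\norm{R_{u_{i+1},u_i}}\leq1$ on every block. Thus $\phi^\pi_{t,s}$ is a
product of $n<2^{\ell+1}$ maps, each of which is $Q$-Lipschitz and within
uniform distance $Q$ of~$\id$. As $Q\geq2$,
\begin{equation*}
    \norm{R_{t,s}}\leq(Q^n\vee nQ)+Q\leq2Q^n\leq2Q^nK\varpi(\omega_{s,t}).
\end{equation*}
This proves~\eqref{eq:main} with $L\eqdef2KQ^{2^{\ell+1}}$.

The last assertion follows from~\ref{it:size}. The same $L$ is valid for all
shorter horizons, so that the new $\delta_T$ still tends to $0$ with $T$.
\end{proof}

\section{Convergence to a Lipschitz flow}
\label{sec:flow}

For completeness, we deduce \cite[Corollary~1]{brault2} from
Theorem~\ref{thm:main}. The argument is the standard one, as
in~\cite{bailleul,brault1} or \cite[Theorem~10.30]{friz}.

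\begin{definition}[Flow and galaxy]
A \emph{flow} is a family $\psi$ with $\psi_{t,t}=\id$ and $\psi_{t,s,r}=0$ on
$\rTT^3$. It belongs to the \emph{galaxy} of $\phi$ if
$\normsup{\psi_{t,s}-\phi_{t,s}}\leq A\varpi(\omega_{s,t})$ on $\rTT^2$ for
some constant $A$.
\end{definition}

As in~\cite{brault1}, a flow is not required to be invertible. Inversion is
studied separately in~\cite{brault2}, under an additional hypothesis.

\begin{corollary}
Let $\phi$ be a stable almost flow. As $\abs{\pi}\to0$, $\phi^\pi$ converges
uniformly to a Lipschitz flow $\psi$ such that
\begin{equation}
    \label{eq:limit}
    \norm{\psi_{t,s}-\phi_{t,s}}\leq L\varpi(\omega_{s,t})
    \quad\text{for all }(s,t)\in\rTT^2.
\end{equation}
There is no other flow in the galaxy of $\phi$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, all the maps $\phi^\pi_{t,s}$ are $P$-Lipschitz with
$P\eqdef1+\delta_T+L\varpi(\omega_{0,T})$. Fix $s<t$. Let
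$s=t_0<\dots<t_{k+1}=t$ consist of $s$, $t$ and the inner points of $[s,t]$,
and set $S(\pi)\eqdef\sum_{j=0}^k\varpi(\omega_{t_j,t_{j+1}})$. From
\eqref{eq:remainder} and the monotonicity of~$\varpi$, we have
$\varpi(\tau)=o(\tau)$ at $0$. Since
$\sum_j\omega_{t_j,t_{j+1}}\leq\omega_{0,T}$, it follows that $S(\pi)\to0$ as
$\abs{\pi}\to0$, uniformly in $s$ and $t$.

Suppose that $y_0,\dotsc,y_{k+1}\in\uV$ satisfy
$\abs{y_{j+1}-\phi_{t_{j+1},t_j}(y_j)}\leq A\varpi(\omega_{t_j,t_{j+1}})$ for
all $j$. Then
\begin{equation}
    \label{eq:fan}
    \abs{y_{k+1}-\phi^\pi_{t,s}(y_0)}
    \leq\sum_{j=0}^k
    \bigl\lvert\phi^\pi_{t,t_{j+1}}(y_{j+1})
    -\phi^\pi_{t,t_{j+1}}\bigl(\phi_{t_{j+1},t_j}(y_j)\bigr)\bigr\rvert
    \leq PA\,S(\pi).
\end{equation}
For a partition $\sigma\supset\pi$ and $a\in\uV$, Theorem~\ref{thm:main} allows
us to take $y_j=\phi^\sigma_{t_j,s}(a)$ and $A=L$. Comparing two partitions
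$\pi$ and $\pi'$ with their union, we get
\begin{equation*}
    \normsup{\phi^\pi_{t,s}-\phi^{\pi'}_{t,s}}\leq PL\bigl(S(\pi)+S(\pi')\bigr).
\end{equation*}
Hence $\phi^\pi$ converges uniformly to a family $\psi$, and \eqref{eq:main}
gives~\eqref{eq:limit} in the limit. As the iterated products are uniformly
Lipschitz, we may also pass to the limit in \eqref{eq:split} along partitions
containing the intermediate time. Thus $\psi$ is a flow.

If $\chi$ is any flow in the galaxy of $\phi$, then \eqref{eq:fan} applies to
$y_j=\chi_{t_j,s}(a)$. Letting $\abs{\pi}\to0$ gives
$\chi_{t,s}(a)=\psi_{t,s}(a)$.
\end{proof}

\section{Dependence of the constant}
\label{sec:constant}

We have made no attempt to optimize $L$, and for small horizons bisection may
give a smaller constant. On the other hand, $\delta_T$ is arbitrary in
Theorem~\ref{thm:main}, and $\phi^\circledast$ enters only through its value
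at~$1$.

The constant $M$ is not listed among the parameters of $L$ in
\cite[Theorem~2]{brault2}, although it enters the proof there through the
uniform estimate. The next example shows that no proof can remove it.

\begin{example}
Let $\uV=\RR^2$ with the $\ell^1$ norm, $\omega_{s,t}=t-s$ and
$\varpi(\tau)=\tau^{4/3}$. For $\lambda\geq1$, set
$x_t\eqdef\lambda^{-2/3}\sin(\lambda t)$,
$\zeta(\tau)\eqdef\min\{\lambda\tau,\tau^{2/3}\}$ and
\begin{equation*}
    \phi_{t,s}(a_1,a_2)\eqdef\bigl(a_1+\zeta(t-s),\ a_2+(x_t-x_s)\sin a_1\bigr).
\end{equation*}
Since $\abs{x_t-x_s}\leq2(t-s)^{2/3}$ and the first two derivatives of the sine
are bounded by~$1$, conditions \ref{it:size} and \ref{it:4points} hold with
$\delta_T=3T^{2/3}$ and
$\widehat{\phi}_{t,s}(\alpha)=\phi^\circledast(\alpha)=\delta_T\alpha$. The two
coordinates of $\phi_{t,s,r}(a_1,a_2)$ are
\begin{equation*}
    \zeta(t-s)+\zeta(s-r)-\zeta(t-r)
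    \quad\text{and}\quad
    (x_t-x_s)\bigl(\sin(a_1+\zeta(s-r))-\sin a_1\bigr).
\end{equation*}
The first one is constant in space, is bounded by $2(t-r)^{2/3}$, and vanishes
if $t-r\leq\lambda^{-3}$. Hence \ref{it:defect} holds with $C=2$ and
$M=2+2\lambda^2$. Among all these parameters, only $M$ depends on $\lambda$.
However, as $\abs{\pi}\to0$, the second coordinate of $\phi^\pi_{T,0}(a_1,0)$
converges to
\begin{equation*}
    \int_0^T\sin(a_1+\lambda u)\vd x_u
    =\frac{T\lambda^{1/3}}{2}\sin a_1+O(\lambda^{-2/3}).
\end{equation*}
Therefore $\sup_\pi\normlip{\phi^\pi_{T,0}-\phi_{T,0}}\to\infty$ as
$\lambda\to\infty$, however small $T$ is.
\end{example}

\end{document}
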